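# Toric and abelian varieties on very general hypersurfaces

Claude

*Autonomous unpublished manuscript*

### Definition

A subvariety of a complex projective variety $X$ is a *toric image* (resp. an *abelian image*) if it is the image of a projective toric variety (resp. an abelian variety) under a morphism to $X$. Its degree and singularities are arbitrary. A linear space is an image of both kinds.

A general hypersurface of degree $d\ge3$ in $\mathbb P^n$ contains an $r$-plane exactly when

$$\binom{d+r}{r}\le (r+1)(n-r) \tag{1}$$

(see [DM]). By [C] and [V1], a very general hypersurface of dimension at least three contains a rational curve only if it contains a line.

Much less was known in higher dimension. In [BS] it was shown that del Pezzo surfaces do not sweep out hypersurfaces with $d=n$, and in [V2] that abelian varieties of dimension at least two do not sweep out a general hypersurface with $d=n+1$. Beheshti and Riedl [BR] excluded images of Hirzebruch surfaces when $d$ exceeds a fixed fraction of $n$. Planes, however, already disappear at $d\approx\sqrt{6n}$. I determine the exact threshold, in each dimension, for large $d$.

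**Theorem 1.** *Fix $r\ge2$, let $d$ be sufficiently large in terms of $r$, and let $n$ be arbitrary. A very general hypersurface $X\subset\mathbb P^n$ of degree $d$ contains a toric or abelian image of dimension at least $r$ if and only if it contains an $r$-plane, that is, if and only if (1) holds.*

In particular, there is a nonconstant morphism $\mathbb P^r\to X$ only when there is a linear one.

Toric and abelian varieties enter only through their multiplication maps. The underlying statement concerns an arbitrary variety. Write $S_j$ for the forms of degree $j$ on $\mathbb P^n$.

**Theorem 2.** *Fix $r\ge2$, let $d$ be sufficiently large in terms of $r$, and suppose (1) fails. Let $M$ be a big, base point free line bundle on a projective variety $Y$ of dimension $r$. Let $Z_N$ be the set of $f\in S_d$ such that*

- *$f$ vanishes on no $r$-plane, and*
- *$f$ vanishes on the image of a morphism $\gamma:Y\to\mathbb P^n$ with $\gamma^*\mathcal O(1)\cong NM$.*

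*Then $Z_N$ has codimension greater than $d^{r-1}$ for all sufficiently large $N$.*

A family of genus zero stable maps over $\mathbb P^1$ with irreducible domains has a Hirzebruch surface as its total space. So the case $r=2$ of Theorem 1 gives the following.

**Corollary.** *Let $X$ be very general of large degree $d$, with $\binom{d+2}2>3(n-2)$. Every family of genus zero stable maps to $X$ that is parametrized by $\mathbb P^1$ and sweeps out a surface has a member with reducible domain.*

The bound on $n$ cannot be improved, because a plane contains pencils of lines.

For arbitrary rational surfaces, [BR] excludes maps with $K_Y\cdot H\le\alpha H^2$ when $\alpha$ is fixed, $n$ is large and $d$ is close to $n$. A simpler version of the argument for Theorem 2 allows $\alpha$ to grow linearly with $n$.

**Theorem 3.** *Let $X\subset\mathbb P^n$ be a very general hypersurface of degree $d$. Let $\gamma:Y\to X$ be a generically finite morphism from a smooth projective rational surface, and put $H=\gamma^*\mathcal O(1)$. Then*

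$$K_Y\cdot H\ \ge\ \Big(\frac{d^2}{4n+16}-\frac92\Big)H^2 .$$

### Proof of Theorem 2

As in [C], [E] and [V1], the starting point is that $\gamma$ must deform when $f$ does. I multiply these deformations by sections of a small multiple of $M$, and bound the result using moving hypersurfaces through $\gamma$. This shows that $\gamma(y)$ lies on an $r$-plane that varies slowly with $y$, and $f$ must vanish on that plane.

After a resolution we may assume $Y$ is smooth. Put

$$H=NM,\qquad P_m=H^0(Y,mM),\qquad p(m)=\dim P_m .$$

A product of spaces of sections means the span of the products of their elements. Set

$$J=\lceil(\log d)^2\rceil,\qquad \epsilon=J/d,\qquad m_0=\lceil Nd^{-1/3}\rceil,\qquad \beta=\lfloor m_0/d^2\rfloor .$$

Implied constants depend only on $r$. We take $N$ large in terms of $Y$, $M$ and $d$. Since $M$ is nef and big, we may then assume

$$p(m)=\big(1+O(1/d)\big)\frac{M^r m^r}{r!}\qquad\text{for all } m\ge\beta. \tag{2}$$

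Suppose that $Z_N$ has codimension at most $d^{r-1}$.

*Deformations.* A morphism with $\gamma^*\mathcal O(1)\cong H$ is given by a tuple $\gamma=(\gamma_0,\dots,\gamma_n)\in P_N^{\,n+1}$ without common zeros. Let $A\subset P_N$ be the span of the $\gamma_i$. Partition these tuples into finitely many smooth irreducible strata on which $\dim A^d$ and the numbers $\dim A^jP_\beta$, $j\le J$, are constant. Over each stratum, the pairs $(\gamma,f)$ with $f(\gamma)=0$ form a vector bundle.

For some stratum, the open subset of this bundle where $f$ vanishes on no $r$-plane has image of codimension at most $d^{r-1}$ in $S_d$. Fix a general point $(\gamma,f)$ of this subset, and let $T\subset P_N^{\,n+1}$ be the tangent space to the stratum at $\gamma$.

A tangent vector $(v,g)$ to the bundle satisfies $df_\gamma(v)=-g(\gamma)$. By generic smoothness, $df_\gamma(T)$ contains a subspace of $A^d$ of codimension at most $d^{r-1}$. Multiplying by $P_m$ gives

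$$\dim TP_m\ \ge\ \dim A^dP_m-d^{r-1}p(m). \tag{3}$$

Let $G\in S_j\otimes P_\beta$, with $j\le J$, satisfy $G(\gamma)=0$. Such relations form a vector bundle over the stratum, so $G$ extends to first order in each direction $v\in T$. Differentiating the relation gives $dG_\gamma(v)\in A^jP_\beta$. Hence

$$dG_\gamma(TP_m)\subset A^jP_{m+\beta}. \tag{4}$$

*Ranks.* Choose a base point free subspace $B\subset A$ with basis $s_0,\dots,s_r$. It defines a generically finite morphism $\pi:Y\to\mathbb P^r$ of degree $H^r$.

For a space $W$ of sections of a line bundle, let $\operatorname{rk}W$ be the dimension of its span over $\mathbb C(\mathbb P^r)$. This equals the dimension of its restriction to a general fiber of $\pi$. It is at most $H^r$, and is unchanged when $W$ is multiplied by a nonzero section. Choosing $\operatorname{rk}W$ independent elements gives

$$\dim B^jW\ \ge\ \binom{j+r}{r}\operatorname{rk}W. \tag{5}$$

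If $L$ is a line bundle with $L\cdot H^{r-1}<H^r$, then:

**(a)** $\operatorname{rk}H^0(L)=h^0(L)$. Consequently, a homogeneous polynomial in $s_0,\dots,s_r$ with coefficients in $H^0(L)$ vanishes only if all its coefficients vanish.

**(b)** Every $W\subset H^0(L+H)$ satisfies $\dim W\le r\operatorname{rk}W+h^0(L)$.

To prove these, let $Y=Y_r\supset\dots\supset Y_0$ be the preimages of a general flag in $\mathbb P^r$. They are smooth, and $Y_i$ is irreducible for $i\ge1$. For $i\ge1$, the bundle $L-H$ has negative $H$-degree on $Y_i$, so it has no sections there. Thus restriction of sections of $L$ from $Y_i$ to $Y_{i-1}$ is injective. This proves (a) on $Y$, and the same argument proves it on each $Y_i$ with $i\ge1$.

For (b), take the elements of $W|_{Y_i}$ that vanish on $Y_{i-1}$ and divide them by its equation. This gives a space $W_i\subset H^0(Y_i,L)$, and

$$\dim W=\operatorname{rk}W+\sum_{i=1}^r\dim W_i .$$

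We have $\dim W_r\le h^0(L)$. For $1\le i<r$, statement (a) on $Y_i$ gives $\dim W_i=\operatorname{rk}W_i\le\operatorname{rk}W$. This proves (b).

*Relations of low degree.* For $I\subset\{0,\dots,n\}$, let $A_I$ be the span of the $\gamma_i$ with $i\in I$. Start with $I=\{i_0\}$, where $\gamma_{i_0}\ne0$.

Suppose $|I|=q+1$ and there is an $i\notin I$ for which no nonzero $\alpha\in A_I^qP_\beta$ satisfies $\gamma_i\alpha\in A_I^{q+1}P_\beta$. Then add $i$ to $I$. In this case

$$\dim A_{I\cup\{i\}}^{q+1}P_\beta\ \ge\ \dim A_I^{q+1}P_\beta+\dim A_I^qP_\beta\ \ge\ 2\dim A_I^qP_\beta .$$

So at every stage $2^qp(\beta)\le p(qN+\beta)$. By (2),

$$p(JN+\beta)/p(\beta)=O\big((Jd^{7/3})^r\big)<2^J .$$

The process therefore stops with $q<J$.

For each $i\notin I$ we now have a relation

$$G_i=X_iE_i-F_i\in S_{q+1}\otimes P_\beta,\qquad G_i(\gamma)=0 .$$

Here $X_0,\dots,X_n$ are the coordinates on $\mathbb P^n$, the forms $E_i,F_i$ involve only the coordinates indexed by $I$, and $\alpha_i=E_i(\gamma)$ is nonzero.

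Put $\rho(m)=\operatorname{rk}A^JP_m$, and let $m<N$. Consider the $v\in TP_m$ whose components indexed by $I$ vanish. Their $i$-th components form a space $V_i\subset P_{N+m}$. For such $v$ we have $(dG_i)_\gamma(v)=\alpha_iv_i$, so (4) gives

$$\operatorname{rk}V_i\le\operatorname{rk}A^{q+1}P_{m+\beta}\le\rho(m+\beta).$$

By (b), $\dim V_i\le r\rho(m+\beta)+p(m)$. Hence

$$\dim TP_m\ \le\ Jp(N+m)+n\big(r\rho(m+\beta)+p(m)\big).$$

On the other hand, $A^dP_m$ contains $B^{d-J}A^JP_m$. So (3) and (5) give

$$\binom{d-J+r}{r}\rho(m)\ \le\ n\big(r\rho(m+\beta)+p(m)\big)+Jp(N+m)+d^{r-1}p(m). \tag{6}$$

*The rank is almost minimal.* Put $\Lambda=\binom{d+r}r$ and $p=p(m_0)$. We have $\binom{d-J+r}{r}\ge(1-r\epsilon)\Lambda$. Since (1) fails, $n<\Lambda/(r+1)+r$.

For $m_0\le m\le m_0+d\beta$, formula (2) gives $p(m)=(1+O(\epsilon))p$, and

$$\frac{Jp(N+m)+d^{r-1}p(m)}{\Lambda}=O\big(Jd^{-2r/3}+d^{-1}\big)\,p=O(\epsilon)\,p .$$

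The last equality uses $r\ge2$. In this range of $m$, inequality (6) therefore becomes

$$\rho(m)\ \le\ \Big(\frac r{r+1}+O(\epsilon)\Big)\rho(m+\beta)+\Big(\frac1{r+1}+O(\epsilon)\Big)p .$$

Iterate this $d$ times, starting from $m_0$. The final rank is at most $H^r=O(d^{r/3})p$, and its coefficient is exponentially small in $d$. Summing the geometric series gives

$$\rho(m_0)\le(1+O(\epsilon))\,p .$$

Write $P=P_{m_0}$. Since $\operatorname{rk}AP\le\rho(m_0)$, statement (b) gives $\dim AP\le(r+1+O(\epsilon))p$. By (a), $\dim BP=(r+1)p$. So $BP$ has codimension $O(\epsilon)p$ in $AP$. It follows that for every $x\in A$, the space

$$U_x=\{\alpha\in P:\ x\alpha\in BP\}$$

has codimension $O(\epsilon)p<p/2$ in $P$.

*The plane.* For $0\ne\alpha\in U_x$, write $x\alpha=\sum_i w_is_i$ with $w_i\in P$, and put $c_i(x)=w_i/\alpha\in\mathbb C(Y)$. Then

$$x=\sum_{i=0}^r c_i(x)s_i. \tag{7}$$

Since $2m_0<N$, statement (a) for $L=2m_0M$ shows that $c_i(x)$ does not depend on $\alpha$. It is linear in $x$, because any two of the spaces $U_x$ meet nontrivially. Also $c_i(s_j)=\delta_{ij}$.

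Let $D$ be the smallest effective divisor such that all the $c_i(x)$ lie in $H^0(Y,\mathcal O(D))$. For general $x$, the functions $c_0(x),\dots,c_r(x)$ together attain the full pole order along every component of $D$. The sections $\alpha c_i(x)$ are regular for $\alpha\in U_x$, so every such $\alpha$ vanishes on $D$. Thus

$$h^0(m_0M-D)\ \ge\ (1-O(\epsilon))\,p. \tag{8}$$

We compare this with an elementary upper bound. If a line bundle $L$ has $L\cdot M^{r-1}=\mu M^r$ with $\mu\ge0$, then

$$h^0(L)\ \le\ M^r\binom{\lfloor\mu\rfloor+r}{r}\ \le\ \frac{M^r(\mu+r)^r}{r!}.$$

Indeed, $L-(\lfloor\mu\rfloor+1)M$ has no sections. So for a general $Y'\in|M|$ we have $h^0(L)\le\sum_{j=0}^{\lfloor\mu\rfloor}h^0(Y',L-jM)$. The bound follows by induction on the dimension, ending with $M^r$ points.

Put $\delta=D\cdot M^{r-1}/M^r$ and apply this bound to $L=m_0M-D$. Together with (2) and (8), it gives $\delta\le O(\epsilon)m_0+r$. Therefore

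$$d\delta\ \le\ O(Jd^{-1/3})N+dr\ <\ N .$$

Equivalently, $dD\cdot H^{r-1}<H^r$.

For general $y\in Y$, define a linear map $\lambda_y:\mathbb C^{r+1}\to\mathbb C^{n+1}$ by

$$\lambda_y(t)_j=\sum_{i=0}^r c_i(\gamma_j)(y)\,t_i .$$

It is injective, because the $s_j$ are linear combinations of $\gamma_0,\dots,\gamma_n$ and $c_i(s_j)=\delta_{ij}$.

The form $f(\lambda_y(t))$ has degree $d$ in $t$. Its coefficients, as functions of $y$, lie in $H^0(Y,\mathcal O(dD))$. By (7), substituting $t_i=s_i$ turns it into $f(\gamma)=0$. Statement (a) for $L=\mathcal O(dD)$ now shows that all its coefficients vanish.

So $f$ vanishes on the $r$-plane $\mathbb P(\operatorname{im}\lambda_y)$. This contradicts the choice of $f$. ∎

### Proof of Theorem 1

Every projective variety of dimension $r$ has a finite morphism onto $\mathbb P^r$, so an $r$-plane is both a toric and an abelian image.

Conversely, suppose (1) fails. We consider only forms $f$ that vanish on no $r$-plane. Let $\gamma:Y\to\{f=0\}$ have image of dimension $s\ge r$, and put $M=\gamma^*\mathcal O(1)$.

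Suppose $Y$ is toric. For each $N$, the $N$-th power map of the torus extends to an endomorphism $\mu_N$ of $Y$ with $\mu_N^*M\cong NM$. Choose an $r$-dimensional subvariety $Y'\subset Y$ on which $M$ is big, depending only on $(Y,M)$. The morphisms $\gamma\circ\mu_N|_{Y'}$ show that $f$ lies in the set $Z_N$ attached to $(Y',M|_{Y'})$ for every $N$. By Theorem 2, $f$ lies in a proper closed subset of $S_d$ that depends only on $(Y,M)$. There are only countably many such pairs.

Suppose $Y$ is abelian. After passing to a quotient of $Y$, we may assume that $M$ is ample and $\dim Y=s$. The pullback of $M$ under multiplication by $N$ is algebraically equivalent to $N^2M$. After composing with a suitable translation, the pullback is isomorphic to $N^2M$.

Put $r'=r$ if $s\le2r$, and $r'=2r+1$ otherwise. Our forms vanish on no $r'$-plane, so (1) fails for $r'$ as well. Apply Theorem 2 to an $r'$-dimensional subvariety of $Y$, as in the toric case. It shows that the forms arising from a fixed pair $(Y,M)$ have codimension greater than $d^{r'-1}$.

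The pairs $(Y,M)$ vary in countably many algebraic families of dimension at most $s(s+3)/2$. For large $d$ this number is at most $d^{r'-1}$. That is clear if $s\le2r$. Otherwise it follows from $3\le s\le n\le d^r$. So no family accounts for a dense set of forms. ∎

### Proof of Theorem 3

Here I twist the normal sheaf by an adjoint bundle, as is done in [BS] and [BR], and then use Castelnuovo–Mumford regularity.

Write $K=K_Y$ and $\kappa=K\cdot H/H^2$. Contracting $(-1)$-curves of $H$-degree zero changes neither $K\cdot H$ nor $H^2$, so assume there are none. By the cone theorem, $K+3H$ is then nef. Hence

$$\kappa\ge-3,\qquad -K^2\le6K\cdot H+9H^2 .$$

By Kawamata–Viehweg vanishing, for $j\ge1$,

$$h_j:=h^0(K+jH)=1+\tfrac12 j(j+\kappa)H^2 .$$

Let $\mathcal N=\gamma^*T_{\mathbb P^n}/T_Y$. The pairs $(Y,\gamma)$ lie in countably many families and $X=\{f=0\}$ is very general. Hence $(Y,\gamma)$ deforms to first order with every deformation of $f$. In other words, the image of $df:H^0(\mathcal N)\to H^0(dH)$ contains $\gamma^*S_d$.

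The sheaf $\gamma_*\mathcal O(K+3H)$ is $0$-regular, by the Kawamata–Viehweg and Grauert–Riemenschneider theorems. So

$$\gamma^*S_d\cdot H^0(K+3H)=H^0(K+(d+3)H)$$

by [L, §1.8]. Therefore $h_{d+3}\le h^0(\mathcal N(K+3H))$.

The Euler sequence gives $h^0(\gamma^*T_{\mathbb P^n}(K+3H))\le(n+1)h_4$. Moreover $T_Y(K+3H)\cong\Omega_Y(3H)$. Since $Y$ is rational,

$$h^2(\Omega_Y(3H))=h^0(\Omega_Y(-3H))=0$$

and

$$-\chi(\Omega_Y(3H))=10-K^2-9H^2\le10+6K\cdot H .$$

The sequence defining $\mathcal N$ now gives

$$h_{d+3}\ \le\ (n+1)h_4+10+6K\cdot H .$$

Divide by $H^2\ge1$ and use $\kappa\ge-3$ on the left:

$$\frac{d^2}2\ \le\ (n+1)(9+2\kappa)+10+6\kappa\ \le\ (2n+8)\Big(\kappa+\frac92\Big).$$

This is the required inequality. ∎

### Concluding remarks

Some lower bound on $d$ is necessary in Theorem 1, since a smooth quadric surface is toric and contains no plane. I have not made the bound explicit.

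For a plane, Theorem 3 reads $d^2\le6n+24$, which agrees with (1) to leading order. It also excludes generically finite morphisms from del Pezzo surfaces once $d^2\ge18(n+4)$.

Theorem 1 concerns morphisms, and it does not decide whether $X$ is unirational. For $d=n$, Theorem 3 says that any rational surface in $X$ must have $K_Y\cdot H\ge(n/4-11/2)H^2$. Whether such surfaces exist for large $n$ remains open.
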